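\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Schur}{\mathbf{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Dominant weights of Veronese syzygies]
{Shifted sets of monomials and the dominant weights of Veronese syzygies}
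\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dominant weights in the syzygies of every line bundle on
every Veronese embedding of the projective plane.
\begin{enumerate}
\item[$\bullet$]
They are the dominant weights of the monomial syzygies of Ein, Erman and
Lazarsfeld, as conjectured by Bruce, Erman, Goldstein and Yang. This decides
exactly which multigraded Betti numbers of a Veronese surface are nonzero.
\item[$\bullet$]
For the $d$-uple embedding of $\PP^n$ with $n\geq 3$, we prove their conjecture
in the first and last rows of the Betti table, in an initial segment of the
second row, and in all homological degrees up to $d$. The other cases are left
open.
\item[$\bullet$]
In all these cases the multiplicity of a dominant weight counts certain shifted
sets of monomials. It equals one in the examples computed by those authors, but
it can be $2$ when $d=7$, and it can grow exponentially with $d$.
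\end{enumerate}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The syzygies of a rational normal curve are completely known, together with
their $GL_2$-action. For the Veronese embeddings of $\PP^2$ one knows which
entries of the Betti table vanish, but very little about the representations of
$GL_3$ that make up the other entries.

Write $K_{p,q}(\PP^n,b;d)$ for the space of $p$-th syzygies in row $q$ of the
line bundle $\mathcal{O}(b)$ under the $d$-uple embedding of $\PP^n$. Bruce,
Erman, Goldstein and Yang \cite{BEGY} computed these spaces for $n=2$ and
$d\leq 6$. Their main conjecture, made for all $n$, concerns the weights that
are maximal in the dominance order: these should all come from the monomial
syzygies of Ein, Erman and Lazarsfeld \cite{EEL}. We prove this for the plane,
in a form that also gives the multiplicities. For $n=2$ and all $d,b,p,q$, we
show that
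\begin{equation}\label{intro-formula}
K_{p,q}(\PP^n,b;d)\;\cong\;\bigoplus_{M}\Schur_{\lambda(M)}
\;\oplus\;\bigl(\text{lower terms}\bigr).
\end{equation}
Here $M$ runs over the shifted sets of $p$ monomials of degree $d$ lying between
two explicit sets $D$ and $A$, and $\lambda(M)$ is the multidegree of $M$ plus a
fixed vector. Each lower term is a Schur module $\Schur_\mu$ with $\mu$ strictly
dominated by one of the $\lambda(M)$.

After the preliminaries in Section~\ref{definition-section}, the paper has three
parts. The first (Section~\ref{bounds-section}) shows, in two ranges of degrees,
that a nonzero syzygy has a term whose monomials can be raised one by one into
the set $A$. By Hall's marriage theorem this amounts to a family of
inequalities, and the work lies in finding a single term that satisfies all of
them.

The second part (Section~\ref{main-section}) deduces the main result,
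Theorem~\ref{main-theorem}. Besides the plane, it covers for every $n$ the rows
$q=0$ and $q=n$, an initial segment of the row $q=1$, and all $p\leq d$. We do
not prove the conjecture in its remaining cases, which all have $n\geq3$. There
it contains the vanishing conjecture of Ein and Lazarsfeld
\cite[Conjecture~7.5]{EL}.

The third part (Section~\ref{schur-section}) draws the consequences for Schur
expansions. We obtain
\begin{enumerate}
\item[$\bullet$] the decomposition \eqref{intro-formula}
(Corollary~\ref{decomposition}),
\item[$\bullet$] the exact support of the multigraded Betti table of a Veronese
surface (Corollary~\ref{support}),
\item[$\bullet$] dominant weights of exponentially large multiplicity
(Proposition~\ref{multiplicities}).
\end{enumerate}

\section{Definitions and Preliminaries}\label{definition-section}

\subsection{The basic definitions}

Fix $n\geq1$ and $d\geq2$, and put
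\[
S=\CC[x_0,\ldots,x_n],\qquad \Sbar=S/(x_0^d,\ldots,x_n^d),\qquad
\sigma=(n+1)(d-1).
\]
Let $\MM$ be the set of monomials of degree $d$, let
$\VV=\MM\setminus\{x_0^d,\ldots,x_n^d\}$, and let $N=|\VV|$. The exponent vector
of a monomial $m$ is $\wt(m)=(m_0,\ldots,m_n)$. For a set $M$ of monomials,
$\wt(M)=\sum_{m\in M}\wt(m)$. When $n=2$ we write $x,y,z$ for the variables.

\begin{definition}(Koszul complexes)
Let $R$ be a quotient of $S$ by a monomial ideal, and let $W\subseteq\MM$. The
Koszul complex $K(W;R)=\bigwedge(\CC W)\otimes R$ has differential
\[
\partial(u_1\wedge\cdots\wedge u_p\otimes g)=\sum_{i=1}^p(-1)^{i-1}\,
u_1\wedge\cdots\wedge\widehat{u_i}\wedge\cdots\wedge u_p\otimes u_ig.
\]
It has a basis of vectors $[M]\otimes g$, where $[M]$ is the wedge product of a
subset $M\subseteq W$ in lexicographic order and $g$ is a monomial that is
nonzero in $R$. This vector has \emph{weight} $\wt(M)+\wt(g)$, and $\partial$
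preserves weights. A \emph{term} of a chain is a basis vector that has nonzero
coefficient in it.

We write $H_p(W;R)_e$ for the homology at $\bigwedge^p(\CC W)\otimes R_e$. Thus
$e$ is the degree of the coefficient $g$, and $\partial$ increases it by $d$.
Put
\[
H_{p,e}:=H_p(\MM;S)_e,\qquad\text{so that}\qquad
K_{p,q}(\PP^n,b;d)=H_{p,\,qd+b}.
\]
We take $0\leq b<d$, since other values of $b$ only renumber the rows. The space
$H_{p,e}$ is a polynomial representation of $GL_{n+1}(\CC)$. The dimensions of
its weight spaces are the \emph{multigraded Betti numbers}.
\end{definition}

We use three standard properties of these complexes; see \cite[\S1.6]{BH}.
\begin{enumerate}
\item[(K1)] If $U\subseteq W$ is a regular sequence on $R$, then the projection
$K(W;R)\to K(W\setminus U;R/(U))$ is an isomorphism on homology.
\item[(K2)] If $W'\subseteq W$ and every element of $W\setminus W'$ is zero in
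$R$, then
\[
K(W;R)=\bigoplus_{\Theta\subseteq W\setminus W'}K(W';R)\wedge[\Theta]
\]
is a direct sum of subcomplexes.
\item[(K3)] Let $R=S/(x_0^{a_0},\ldots,x_n^{a_n})$, with socle monomial $\omega$
of degree $s$. Then $H_p(W;R)_e$ is dual to $H_{|W|-p}(W;R)_{s-e}$, and the
weight $\lambda$ is paired with the weight $\wt(W)+\wt(\omega)-\lambda$.
\end{enumerate}
For (K3), the coefficient of $[W]\otimes\omega$ in a product of two chains is a
perfect pairing, and $\partial$ is self-adjoint for it up to sign.

By (K1) we may identify $H_{p,e}$ with $H_p(\VV;\Sbar)_e$, weight by weight. In
particular $H_{p,e}=0$ unless $0\leq e\leq\sigma$. We also need the following
vanishing theorem. Its first half is due to Green \cite[Theorem~2.2]{Green2},
and both halves are contained in \cite[Corollary~3.7]{BCR}.

\begin{theorem}\label{green}
One has $H_{p,e}=0$ if $e\geq p+d$. If $p\geq d$, this also holds for $e=p+d-1$.
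\end{theorem}

\begin{definition}(Dominance)
For integer vectors $\lambda,\mu$ with the same sum, $\lambda$ \emph{dominates}
$\mu$, written $\lambda\unrhd\mu$, if
$\lambda_0+\cdots+\lambda_i\geq\mu_0+\cdots+\mu_i$ for all $i$. Monomials of the
same degree are compared through their exponent vectors. A \emph{maximal weight}
of a multigraded vector space is a maximal element of its set of weights. These
are the ``dominant weights'' of \cite{BEGY} and of our title.
\end{definition}

The operators $x_i\,\partial/\partial x_j$ with $i<j$ strictly increase weights.
So a vector of maximal weight $\lambda$ in $H_{p,e}$ is a highest weight vector,
and the dimension of that weight space is the multiplicity of the Schur module
$\Schur_\lambda$.

\subsection{Monomial syzygies}

\begin{definition}(Admissible sets)
For $0\leq e\leq\sigma$, write $e=k(d-1)+r$ with $0\leq r\leq d-2$, and put
\[
\begin{aligned}
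f_e&=(x_0\cdots x_{k-1})^{d-1}x_k^r,\\
D_e&=\{m\in\VV: m\text{ divides }f_e\},\\
A_e&=\{m\in\VV: mf_e=0\text{ in }\Sbar\}.
\end{aligned}
\]
A set $M$ is \emph{admissible} for $e$ if $D_e\subseteq M\subseteq A_e$. We then
write $\lambda(M)=\wt(M)+\wt(f_e)$.
\end{definition}

The monomial $f_e$ dominates every monomial of $\Sbar_e$. If $k=n+1$ then
$D_e=A_e=\VV$. Otherwise, for $m\in\VV$,
\begin{equation}\label{DA}
\begin{aligned}
m\in D_e&\iff m_0+\cdots+m_k=d\ \text{ and }\ m_0+\cdots+m_{k-1}\geq d-r,\\
m\in A_e&\iff m_0+\cdots+m_{k-1}\geq1\ \text{ or }\ m_0+\cdots+m_k\geq d-r.
\end{aligned}
\end{equation}

Here is the construction of \cite{EEL}. If $M$ is admissible, then
$[M]\otimes f_e$ is a cycle in $K(\VV;\Sbar)$, because $M\subseteq A_e$. Its
class $\zeta_M\in H_{|M|,e}$ is a \emph{monomial syzygy}. No boundary has
$[M]\otimes f_e$ as a term. Indeed, such a term could only come from
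$[M\cup\{m\}]\otimes f_e/m$ with $m\in D_e\setminus M$, and $D_e\subseteq M$.
The coefficient of $[M]\otimes f_e$ therefore defines a linear functional $c_M$
on homology, which can be computed in either $K(\MM;S)$ or $K(\VV;\Sbar)$. Since
$c_M(\zeta_{M'})=\delta_{M,M'}$, the monomial syzygies are linearly independent.

\begin{conjecture}[{\cite[Conjecture~6.1]{BEGY}}]\label{conjecture}
The space $H_{p,e}$ has the same maximal weights as its subspace spanned by the
monomial syzygies.
\end{conjecture}

We will prove a stronger property.

\begin{definition}(Tight pairs)
The pair $(p,e)$ is \emph{tight} if, for every maximal weight $\lambda$ of
$H_{p,e}$, the monomial syzygies of weight $\lambda$ form a basis of the weight
space $(H_{p,e})_\lambda$.
\end{definition}

Every weight is dominated by a maximal one, so a tight pair satisfies
Conjecture~\ref{conjecture}. This remains true if one allows a wider class of
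monomial cycles as monomial syzygies.

\subsection{Shifted sets and raising}

\begin{definition}(Shifted sets and filters)
A set $M\subseteq\VV$ is \emph{shifted} if it contains every element of $\VV$
that dominates one of its elements. A set $W\subseteq\MM$ is a \emph{filter} if
it contains every element of $\MM$ that dominates one of its elements. A set
$M\subseteq\MM$ is \emph{raisable} for $e$ if
\[
|M\cap W|\leq|A_e\cap W|\qquad\text{for every filter }W.
\]
\end{definition}

By \eqref{DA}, both $D_e$ and $A_e$ are shifted.

\begin{example}\label{quintic}
Let $n=2$ and $d=e=5$. Then $f_5=x^4y$ and $D_5=\{x^4y\}$. The set $A_5$
consists of $y^4z$ and the $14$ multiples of $x$ in $\VV$. Its minimal elements
are $y^4z$ and $xz^4$, so there are two shifted admissible sets of size $14$.
They have $\lambda(M)=(34,21,20)$ and $\lambda(M)=(33,25,17)$. These are the two
maximal weights of $K_{14,1}(\PP^2,0;5)$ found by computer in \cite{BEGY}.
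\end{example}

Part (i) below is the analogue for monomials of the fact that a hypergraph with
maximal degree sequence is shifted; see \cite[Proposition~9.3]{DR} and
\cite[Theorem~3.1]{KR}.

\begin{lemma}\label{raising}
\
\begin{enumerate}
\item[(i)] If $M$ is admissible but not shifted, then some admissible set of the
same size has strictly larger weight.
\item[(ii)] If $M$ is raisable for $e$, then there is a shifted set
$M'\subseteq A_e$ with $|M'|=|M|$ and $\wt(M')\unrhd\wt(M)$, such that the two
weights are equal only if $M'=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a subset of $A_e$ is not shifted, one of its elements $m$ can be exchanged
for a missing element $m'\in\VV$ that dominates it. The exchange strictly
increases the weight, and $m'\in A_e$ because $A_e$ is shifted. If the subset
contains $D_e$, then $m\notin D_e$ because $D_e$ is shifted. This proves (i).

For (ii), let $X\subseteq M$ and let $W$ be the filter generated by $X$. The
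elements of $A_e$ that dominate some element of $X$ form the set $A_e\cap W$,
whose size is at least $|M\cap W|\geq|X|$. By Hall's theorem there is an
injection $\phi:M\to A_e$ with $\phi(m)\unrhd m$ for all $m$. Then
$\wt(\phi(M))\unrhd\wt(M)$, with equality only if $\phi$ fixes every element.
Now make exchanges in $\phi(M)$ until it is shifted.
\end{proof}

\subsection{A symmetry}

Let $m^*$ be the monomial obtained from $m$ by reversing the order of the
variables. For $M\subseteq\VV$ put $M^\vee=\{m^*:m\in\VV\setminus M\}$.

\begin{proposition}\label{symmetry}
\
\begin{enumerate}
\item[(i)] The set $M$ is shifted if and only if $M^\vee$ is shifted. Moreover
$M\subseteq A_e$ if and only if $M^\vee\supseteq D_{\sigma-e}$.
\item[(ii)] The pair $(p,e)$ is tight if and only if $(N-p,\sigma-e)$ is tight.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $m\mapsto m^*$ reverses dominance, which gives the first claim. Let
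$\omega=(x_0\cdots x_n)^{d-1}$. Then $(\omega/f_e)^*=f_{\sigma-e}$, and
$m\notin A_e$ exactly when $m$ divides $\omega/f_e$. Hence
$A_e^\vee=D_{\sigma-e}$, and (i) follows.

For a weight $\lambda$, let $\lambda^\vee$ be the vector
$\wt(\VV)+\wt(\omega)-\lambda$ read backwards. The map
$\lambda\mapsto\lambda^\vee$ preserves dominance. By (K3) and the symmetry in
the variables,
\[
\dim(H_{p,e})_\lambda=\dim(H_{N-p,\sigma-e})_{\lambda^\vee}.
\]
By (i), applied to $e$ and to $\sigma-e$, the map $M\mapsto M^\vee$ is a
bijection from the admissible $p$-sets for $e$ to the admissible $(N-p)$-sets
for $\sigma-e$. It satisfies $\lambda(M^\vee)=\lambda(M)^\vee$. Monomial
syzygies are independent, so tightness says that at each maximal weight the
dimension equals the number of admissible sets. This proves (ii).
\end{proof}

\section{Some bounds on the terms of a syzygy}\label{bounds-section}

\subsection{Lines through a point}

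For $e\leq d-1$ there are no boundaries, and $f_e=x_0^e$. The next proposition
refines the bound $p<\dim S_e$ for nonzero cycles, which is Green's vanishing
theorem \cite[Theorem~3.a.1]{Green1}; see also \cite[Proposition~4.6]{BCR}. We
follow Green in evaluating the cycle at general points. Our points lie on a
union of lines, obtained from a monomial ideal as in Hartshorne's distractions
\cite{Hartshorne}.

\begin{proposition}\label{first-bound}
Let $e\leq d-1$, and let $\eta\in\bigwedge^pS_d\otimes S_e$ be a cycle. If
$[M]\otimes x_0^e$ is a term of $\eta$, then $M$ is raisable for $e$.
\end{proposition}

\begin{proof}
Set $x_0=1$, so that $S_d$ and $S_e$ become the polynomials on $\CC^n$ of degree
at most $d$ and at most $e$. Identify the monomial
$x_1^ix_2^{\gamma_2}\cdots x_n^{\gamma_n}$ with
$(i,\gamma)\in\NN\times\NN^{n-1}$, and call $i+|\gamma|$ its \emph{height}. Then
$A_e$ is the set of monomials of height $1,\ldots,e$.

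For $P\in\CC^n$, let $\ev_P\in S_d^*$ be evaluation at $P$, and let
$\eta(P)\in\bigwedge^pS_d$ be obtained by evaluating the second tensor factor of
$\eta$ at $P$. The equation $\partial\eta=0$ says that
\begin{equation}\label{cycle}
\text{the contraction of $\eta(P)$ with $\ev_P$ is zero for every $P$.}
\end{equation}
By hypothesis $[M]$ has nonzero coefficient in $\eta(0)$. Let $\{\delta_m\}$ be
the basis of $S_d^*$ dual to $\MM$. Since $\ev_0=\delta_{x_0^d}$, it follows
from \eqref{cycle} that $x_0^d\notin M$.

Let $\Gamma\subseteq\NN^{n-1}$ be a finite nonempty set that is closed under
decreasing coordinates, and let $C=\{(i,\gamma)\in\MM:\gamma\in\Gamma\}$. Steps
1--3 prove that
\begin{equation}\label{cone-bound}
|M\cap C|\leq|A_e\cap C|.
\end{equation}

\smallskip\noindent
{\bf Step 1: From coefficients to points.}
For $\epsilon\neq0$ and $\beta\in\Gamma$, let $L_\beta$ be the line through $0$
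spanned by $(1,\epsilon\beta)$. Let $Y$ be the union of these lines. Write $F_t$
for the homogeneous part of degree $t$ of a polynomial $F\in S_d$. The
functional $F\mapsto F_t(1,\epsilon\beta)$ is a linear combination of
evaluations at points of $L_\beta$. For $m=(i,\gamma)\in C$, of height $t$,
define
\[
\delta_m^\epsilon(F)=\frac{1}{\gamma!\,\epsilon^{|\gamma|}}
\sum_{0\leq\beta\leq\gamma}(-1)^{|\gamma|-|\beta|}\binom{\gamma}{\beta}
F_t(1,\epsilon\beta).
\]
This is a linear combination of evaluations at points of $Y$. It is also an
iterated difference quotient, and it tends to $\delta_m$ as $\epsilon\to0$.

Let $M\cap C=\{u_1,\ldots,u_k\}$, and let $\xi$ be the wedge product of the
$\delta_m$ with $m\in M\setminus C$. Then
$\langle\delta_{u_1}\wedge\cdots\wedge\delta_{u_k}\wedge\xi,\eta(0)\rangle\neq0$.
Fix $\epsilon\neq0$ so small that this still holds with each $\delta_{u_i}$
replaced by $\delta_{u_i}^\epsilon$. Put
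\[
G(P_1,\ldots,P_k;P)=
\langle\ev_{P_1}\wedge\cdots\wedge\ev_{P_k}\wedge\xi,\ \eta(P)\rangle.
\]
By multilinearity there are lines $L^1,\ldots,L^k$ among the $L_\beta$, possibly
with repetitions, such that $G(P_1,\ldots,P_k;0)$ is not identically zero on
$L^1\times\cdots\times L^k$. As a polynomial in $P$, the function $G$ has degree
at most $e$. By \eqref{cycle} it vanishes at $P=P_1,\ldots,P_k$.

\smallskip\noindent
{\bf Step 2: The points impose independent conditions.}
Let $Q_0$ be the space of functions on $Y$ given by polynomials of degree at
most $e$. We choose points $P_j\in L^j$ one at a time, and let
$Q_j\subseteq Q_0$ be the subspace vanishing at $P_1,\ldots,P_j$. We maintain
the property that the points chosen so far can be completed to a point of
$L^1\times\cdots\times L^k$ with $G(P_1,\ldots,P_k;0)\neq0$.

Suppose that $P_1,\ldots,P_j$ have been chosen. A completion gives a function
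$G(P_1,\ldots,P_k;\cdot)\in Q_j$ that is nonzero at $0$, so $Q_j\neq0$. If
$j<k$, this function has only finitely many zeros on $L^{j+1}$, because
$0\in L^{j+1}$. All but finitely many choices of $P_{j+1}\in L^{j+1}$ maintain
the property. Choose $P_{j+1}$ outside both finite sets. In this way we obtain
$Q_0\supsetneq Q_1\supsetneq\cdots\supsetneq Q_k\neq0$, and so
$k\leq\dim Q_0-1$.

\smallskip\noindent
{\bf Step 3: The dimension of $Q_0$.}
The restriction to $Y$ of a homogeneous polynomial $F_t$ is determined by the
function $\beta\mapsto F_t(1,\epsilon\beta)$ on $\Gamma$. This is a polynomial
in $\beta$ of degree at most $t$, hence a linear combination of the products of
binomial coefficients $\binom{\beta}{\gamma}$ with $|\gamma|\leq t$. If
$\gamma\notin\Gamma$, then $\binom{\beta}{\gamma}=0$ for all $\beta\in\Gamma$.
Therefore
\[
\dim Q_0\leq\sum_{t=0}^e|\{\gamma\in\Gamma:|\gamma|\leq t\}|=|A_e\cap C|+1,
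\]
which proves \eqref{cone-bound}.

\smallskip\noindent
{\bf Step 4: Arbitrary filters.}
Let $W$ be a filter. If all its elements have height at most $e$, then
$W\subseteq A_e\cup\{x_0^d\}$, and $|M\cap W|\leq|A_e\cap W|$ because
$x_0^d\notin M$. Otherwise let $\Gamma$ be the set of $\gamma$ for which $W$
contains some $(i,\gamma)$ of height greater than $e$. Replacing a factor $x_j$
with $j\geq2$ by $x_1$ keeps a monomial in $W$ and preserves its height. So
$\Gamma$ is closed under decreasing coordinates. Replacing $x_1$ by $x_0$ also
keeps a monomial in $W$, so $A_e\cap C\subseteq W$. The elements of
$W\setminus C$ have height at most $e$, and positive height since $0\in\Gamma$.
Thus $W\setminus C\subseteq A_e$, and \eqref{cone-bound} gives
\[
|M\cap W|\leq|M\cap C|+|W\setminus C|\leq|A_e\cap C|+|W\setminus C|
=|A_e\cap W|.\qedhere
\]
\end{proof}

\subsection{Thickened hyperplanes}

In this subsection $n\geq2$. For $1\leq j\leq d$ put
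\[
R_j=S/(x_0^d,\ldots,x_{n-1}^d,x_n^j),\qquad \VV_j=\{m\in\VV:m_n<j\}.
\]
So $R_d=\Sbar$, and the elements of $\VV\setminus\VV_j$ are zero in $R_j$.

\begin{lemma}\label{hypersurface}
If $H_k(\VV_j;R_j)_t\neq0$, then $|\VV_j|-k\geq(n-1)(d-1)+j-1-t$.
\end{lemma}

\begin{proof}
Put $h=|\VV_j|-k$ and $t'=n(d-1)+j-1-t$. By (K3) we have
$H_h(\VV_j;R_j)_{t'}\neq0$. The sequence $x_0^d,\ldots,x_{n-1}^d$ is regular on
$S/(x_n^j)$. So by (K1) and (K2), this group is a direct summand of the middle
term of the exact sequence
\[
H_{h,t'}\longrightarrow H_h(\MM;S/(x_n^j))_{t'}\longrightarrow H_{h-1,\,t'+d-j},
\]
which comes from multiplication by $x_n^j$ on $S$. Hence one of the outer terms
is nonzero. Theorem~\ref{green} gives $t'<h+d$ or $t'<h-1+j$. In both cases
$h\geq t'-d+1$, which is the assertion.
\end{proof}

\begin{proposition}\label{second-bound}
Let $e=(n-1)(d-1)+r$ with $0\leq r\leq d-2$. Every nonzero weight vector of
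$H_{p,e}$ is represented in $K(\VV;\Sbar)$ by a cycle of the same weight that
has a term $[M]\otimes g$ with $M$ raisable for $e$.
\end{proposition}

\begin{proof}
\smallskip\noindent
{\bf Step 1: Choosing the term.}
Among the representatives of the given weight, choose one, $\eta$, that is
divisible by the highest possible power $x_n^i$. Then $0\leq i\leq d-1$. Since
$x_n^i\Sbar\cong R_{d-i}$, we can write $\eta=x_n^i\theta$, where $\theta$ is a
cycle in $K(\VV;R_{d-i})$ with coefficients of degree $e-i$. For
$1\leq j\leq d-i$, let $\theta_j$ be the image of $\theta$ in $K(\VV;R_j)$.

The cycle $\theta_1$ is not a boundary. Otherwise $\theta-\partial\rho$ would be
divisible by $x_n$ for some chain $\rho$ of the same weight as $\theta$. Then
$\eta-\partial(x_n^i\rho)$ would be a representative divisible by $x_n^{i+1}$.

Use (K2) to write
\[
\theta_j=\sum_{\Theta\subseteq\VV\setminus\VV_j}\theta_j^\Theta\wedge[\Theta],
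\]
where each $\theta_j^\Theta$ is a cycle in $K(\VV_j;R_j)$. Choose
$\Xi\subseteq\VV\setminus\VV_1$ such that $\theta_1^\Xi$ is not a boundary, and
choose any term $[M_0]\otimes g_0$ of $\theta_1^\Xi$. Put $M=M_0\cup\Xi$. Then
$[M]\otimes x_n^ig_0$ is a term of $\eta$.

\smallskip\noindent
{\bf Step 2: Counting missing monomials.}
We claim that
\begin{equation}\label{holes}
|\VV_j\setminus M|\geq j-1-r\qquad\text{for }1\leq j\leq d.
\end{equation}
First let $j\leq d-i$, and consider the chain map
\[
K(\VV_j;R_j)\longrightarrow K(\VV_j;R_1)\longrightarrow
K(\VV_1;R_1)\wedge[\Xi\cap\VV_j].
\]
The first arrow is reduction modulo $x_n$, and the second is the projection
given by (K2). This map sends $\theta_j^{\Xi\setminus\VV_j}$ to
$\pm\theta_1^\Xi\wedge[\Xi\cap\VV_j]$, which is not a boundary. So
$\theta_j^{\Xi\setminus\VV_j}$ is not a boundary either. Its homological degree
is $p-|\Xi\setminus\VV_j|=|M\cap\VV_j|$. By Lemma~\ref{hypersurface},
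\[
|\VV_j\setminus M|\geq(n-1)(d-1)+j-1-(e-i)=j-1-r+i.
\]
This gives \eqref{holes} for $j\leq d-i$. For $d-i<j\leq d$, the case $j=d-i$
gives
\[
|\VV_j\setminus M|\geq|\VV_{d-i}\setminus M|\geq d-1-r\geq j-1-r.
\]

\smallskip\noindent
{\bf Step 3: The set $M$ is raisable.}
Put $v_j=x_{n-1}^{d-j}x_n^j$. By \eqref{DA}, the set $\VV\setminus A_e$ is the
chain $v_{r+1}\unrhd v_{r+2}\unrhd\cdots\unrhd v_{d-1}$. Let $W$ be a filter. If
$W$ misses this chain, then $M\cap W\subseteq A_e\cap W$. Otherwise $W$ meets
the chain in $\{v_{r+1},\ldots,v_{j-1}\}$ for some $j\leq d$. Every element of
$\VV_j$ dominates $v_{j-1}$, so $\VV_j\subseteq W$. By \eqref{holes},
\[
|M\cap W|\leq|\VV\cap W|-(j-1-r)=|A_e\cap W|.\qedhere
\]
\end{proof}

\section{Which weights are dominant?}\label{main-section}

\begin{theorem}\label{main-theorem}
The pair $(p,e)$ is tight, and so satisfies Conjecture~\ref{conjecture}, in each
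of the following cases:
\begin{enumerate}
\item[(i)] $e\leq d-1$ or $e\geq n(d-1)$, which includes the rows $q=0$ and
$q=n$;
\item[(ii)] $e=d+b$ with $0\leq b\leq d-2$, and $p<\frac12(b+3)(2d-b)-2$;
\item[(iii)] $n\leq2$;
\item[(iv)] $p\leq d$.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare the theorem with earlier work before proving it.
\begin{enumerate}
\item[$\bullet$] Complete Schur decompositions are classical for $n=1$, and for
$d=2$ they go back to J\'ozefiak, Pragacz and Weyman \cite{JPW}.
\item[$\bullet$] For $n=2$, the triples $(p,q,b)$ with $K_{p,q}\neq0$ are known
from Green's theorems and duality; see \cite{Green1,Green2,OP} and
\cite[Remark~6.5]{EL}. These results do not say which weights occur.
\item[$\bullet$] The evidence for Conjecture~\ref{conjecture} in \cite{BEGY}
consists of computations for $n=2$, mainly with $d\leq6$.
\item[$\bullet$] Zhou \cite{Zhou} described the asymptotic distribution of the
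normalized weights for toric varieties. Haase and Zhang \cite{HZ} obtained
vanishing and nonvanishing results for multigraded Betti numbers of Veronese
embeddings by discrete Morse theory.
\end{enumerate}
As far as we know, the maximal weights for the plane had not been determined for
general $d$.
\end{remark}

The bounds of Section~\ref{bounds-section} enter through the following
criterion.

\begin{proposition}\label{criterion}
The pair $(p,e)$ is tight if both of the following hold.
\begin{enumerate}
\item[(a)] Every shifted $p$-subset of $\VV$ contains $D_e$.
\item[(b)] Every nonzero vector of maximal weight in $H_{p,e}$ is represented,
in $K(\MM;S)$ or in $K(\VV;\Sbar)$, by a cycle of that weight having a term
$[M]\otimes g$ with $f_e\unrhd g$ and $M$ raisable for $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta\neq0$ have maximal weight $\lambda$, and take a term $[M]\otimes g$
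as in (b). Let $M'\subseteq A_e$ be the shifted set given by
Lemma~\ref{raising}(ii). By (a) it is admissible, so $\lambda(M')$ is a weight
of $H_{p,e}$. Now
\[
\lambda(M')=\wt(M')+\wt(f_e)\ \unrhd\ \wt(M)+\wt(g)=\lambda.
\]
Maximality forces equality, and hence $M'=M$ and $g=f_e$. So $M$ is admissible,
$\lambda(M)=\lambda$, and $c_M(\zeta)\neq0$.

Thus the functionals $c_M$ with $\lambda(M)=\lambda$ have no common nonzero zero
on $(H_{p,e})_\lambda$. The dimension of this space is therefore at most the
number of independent classes $\zeta_M$ that it contains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
\

\smallskip\noindent
{\bf Case (i).}
By Proposition~\ref{symmetry}(ii) it suffices to treat $e\leq d-1$. Then $D_e$
is empty, so condition (a) holds. There are no boundaries, so a nonzero vector
of maximal weight is a cycle $\eta\in\bigwedge^pS_d\otimes S_e$. It is a highest
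weight vector, and is therefore fixed by the substitution
$\tau_P:x_j\mapsto x_j+P_jx_0$ $(1\leq j\leq n)$ for every $P\in\CC^n$. In the
notation of the proof of Proposition~\ref{first-bound}, this gives
$\tau_P(\eta(P))=\eta(0)$ for all $P$. Since $\eta\neq0$, it follows that
$\eta(0)\neq0$. So $\eta$ has a term $[M]\otimes x_0^e$, and $M$ is raisable by
Proposition~\ref{first-bound}. This is condition (b).

Case (i) covers every $e$ when $n=1$, so from now on $n\geq2$. Every monomial of
$\Sbar_e$ is dominated by $f_e$. Hence Proposition~\ref{second-bound} shows that
\begin{equation}\label{b-holds}
\text{condition (b) holds whenever }(n-1)(d-1)\leq e<n(d-1).
\end{equation}

\smallskip\noindent
{\bf Case (ii).}
We first show that every shifted $p$-set lies in $A_e$. Here
$f_e=x_0^{d-1}x_1^{b+1}$, so an element $m\in\VV\setminus A_e$ has $m_0=0$ and
$m_1\leq d-2-b$. It is dominated by every element of
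\[
T=\{x_0^{d-i-j}x_1^ix_2^j\in\MM:j\leq b+2\},\qquad
|T|=\sum_{j=0}^{b+2}(d+1-j)=\tfrac12(b+3)(2d-b).
\]
If $b\leq d-3$, then $T$ contains two pure powers. If $b=d-2$, then it contains
three, but $m\notin T$. In both cases a shifted set containing $m$ has at least
$|T|-2>p$ elements, as required.

By Proposition~\ref{symmetry}(i), every shifted $(N-p)$-set contains
$D_{\sigma-e}$. This is condition (a) for the pair $(N-p,\sigma-e)$. Since
\[
\sigma-e=(n-1)(d-1)+(d-2-b),
\]
condition (b) holds for this pair by \eqref{b-holds}. So it is tight, and
$(p,e)$ is tight by Proposition~\ref{symmetry}(ii).

\smallskip\noindent
{\bf Case (iii).}
Let $n=2$. By (i) we may assume that $e=d+b$ with $0\leq b\leq d-3$. Condition
(b) holds by \eqref{b-holds}. We have $D_e=\{x^{d-i}y^i:1\leq i\leq b+1\}$. A
shifted set that does not contain $D_e$ omits $x^{d-b-1}y^{b+1}$, and hence
omits every monomial whose $x$-exponent is at most $d-b-1$. It therefore has
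fewer than $\binom{b+2}{2}$ elements. So for $p\geq\binom{b+2}{2}$ condition (a)
holds, and $(p,e)$ is tight.

For $p<\binom{b+2}{2}$, case (ii) applies. Indeed $2d-b\geq b+6$, and so
\[
\tfrac12(b+3)(2d-b)-2\geq\tfrac12(b+3)(b+6)-2>\tbinom{b+2}{2}.
\]

\smallskip\noindent
{\bf Case (iv).}
For $e\leq d-1$ use (i). For $d\leq e\leq2d-2$ use (ii), noting that
$|T|-2\geq3d-2>d$. For $e\geq2d-1$ and $p\leq d$, Theorem~\ref{green} gives
$H_{p,e}=0$.
\end{proof}

\begin{openproblem}
Is $(p,e)$ tight for all $p$ when $n\geq3$ and $d\leq e<n(d-1)$?
\end{openproblem}

A positive answer would show that $H_{p,e}\neq0$ only for
$|D_e|\leq p\leq|A_e|$, and would prove the conjecture of Ein and Lazarsfeld.
For progress on that conjecture see \cite{Kemeny,Vu}. When $b=0$, the bound in
case (ii) reads $p\leq3d-3$. In this range Conjecture~\ref{conjecture} for $b=0$
and $d\geq3$ is thus reduced to the vanishing of the rows $q\geq2$, which is the
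conjecture of Ottaviani and Paoletti \cite{OP}.

\section{Shifted sets and the Schur expansion}\label{schur-section}

\subsection{Highest weight vectors}

In $\bigwedge^m(\bigwedge^k\CC^n)$, the wedge product indexed by a shifted
hypergraph is a highest weight vector \cite[\S5]{KR}. The corresponding
statement for syzygies holds in every dimension, whether or not $\lambda(M)$ is
maximal.

\begin{proposition}\label{highest}
If $M$ is shifted and admissible for $e$, then $\zeta_M$ is a highest weight
vector of $H_{|M|,e}$.
\end{proposition}

\begin{proof}
Write $e=k(d-1)+r$ with $0\leq r\leq d-2$. Put $c=k$ if
$M\subseteq(x_0,\ldots,x_{k-1})$, and $c=k+1$ otherwise. By \eqref{DA}, in both
cases $M\subseteq(x_0,\ldots,x_{c-1})$, and $Mf_e=0$ in
$R=S/(x_0^d,\ldots,x_{c-1}^d)$.

We check that $W=M\cup\{x_0^d,\ldots,x_{c-1}^d\}$ is a filter. A pure power
$x_i^d$ that dominates an element of $(x_0,\ldots,x_{c-1})$ has $i<c$. An
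element of $\VV$ that dominates an element of $M$ lies in $M$. Finally, let
$u\in\VV$ dominate $x_i^d$ with $i<c$. If $c=k$, then $u\in D_e\subseteq M$. If
$c=k+1$, then $M$ has an element $m$ free of $x_0,\ldots,x_{k-1}$, and
$u\unrhd x_k^d\unrhd m$ gives $u\in M$.

So the operators $x_i\,\partial/\partial x_j$ with $i<j$ preserve the subcomplex
$K(W;S)$ of $K(\MM;S)$. Put $p=|M|$. By (K1),
\[
H_p(W;S)_e\cong H_p(M;R)_e=[M]\otimes\{g\in R_e:Mg=0\}.
\]
The monomial $f_e$ dominates all monomials of $R_e$. Hence the class
corresponding to $[M]\otimes f_e$ has maximal weight in $H_p(W;S)_e$, and the
operators kill it. The projection $K(W;S)\to K(\VV;\Sbar)$ factors through
$K(M;R)$, so the image of this class in $H_{p,e}$ is $\zeta_M$.
\end{proof}

\begin{corollary}\label{decomposition}
In each case of Theorem~\ref{main-theorem}, and in particular whenever $n=2$,
\[
H_{p,e}\;\cong\;\bigoplus_M\Schur_{\lambda(M)}\;\oplus\;H',
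\]
where $M$ runs over the shifted admissible $p$-sets, and every weight of $H'$ is
strictly dominated by one of the $\lambda(M)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{highest}, the independent classes $\zeta_M$ generate a
submodule isomorphic to $\bigoplus_M\Schur_{\lambda(M)}$. Let $H'$ be a
complementary submodule. By tightness and Lemma~\ref{raising}(i), these
$\zeta_M$ span every weight space of maximal weight. So every maximal weight is
some $\lambda(M)$, and none of them occurs in $H'$.
\end{proof}

\subsection{The Veronese surface}

Let $n=2$. The filters correspond to the strict partitions
$\mu=(\mu_0>\mu_1>\cdots)$ with $\mu_0\leq d+1$. So the shifted sets are the
sets
\[
M_\mu=\{x^{d-i-j}y^iz^j:0\leq i<\mu_j\}\cap\VV.
\]
The admissible ones can be read from the following table.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}\hline
$e$ & $f_e$ & $D_e$ & $A_e$\\\hline
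$r$ & $x^r$ & $\emptyset$ & $\{m\in\VV:m_0\geq d-r\}$\\\hline
$d-1+r$ & $x^{d-1}y^r$ & $\{x^{d-i}y^i:1\leq i\leq r\}$ &
$\VV\setminus\{y^{d-j}z^j:r<j<d\}$\\\hline
$2d-2+r$ & $x^{d-1}y^{d-1}z^r$ & $\{m\in\VV:m_2\leq r\}$ & $\VV$\\\hline
\end{tabular}
\end{center}

\noindent
Here $0\leq r\leq d-1$, and the lines agree where they overlap.

\begin{corollary}\label{support}
Let $\mathbf{a}\in\NN^3$ have sum $(p+q)d+b$. The multigraded Betti number
$\dim K_{p,q}(\PP^2,b;d)_{\mathbf{a}}$ is nonzero if and only if the decreasing
rearrangement of $\mathbf{a}$ is dominated by $\lambda(M_\mu)$ for some set
$M_\mu$ of size $p$ that is admissible for $qd+b$.
\end{corollary}

\begin{proof}
The weights of $\Schur_\lambda$ are exactly the vectors in $\NN^3$ whose
decreasing rearrangement is dominated by $\lambda$. Apply
Corollary~\ref{decomposition}.
\end{proof}

In all the examples computed in \cite[\S6]{BEGY}, the maximal weights have
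multiplicity one. This pattern does not persist.

\begin{proposition}\label{multiplicities}
Let $s\geq2$, $d\geq2s-1$ and $0\leq k\leq s$, and put $p=s(s-1)-1+k$. For each
integer $a$ that is the sum of a $k$-subset of $\{0,\ldots,s-1\}$, the space
$K_{p,1}(\PP^2,0;d)$ has a maximal weight whose multiplicity is the number of
such subsets with sum $a$. In particular, the largest multiplicity of a maximal
weight in the row $q=1$ grows at least exponentially with $d$.
\end{proposition}

\begin{proof}
Put $\varphi(\lambda)=\lambda_1+2\lambda_2$. If $\lambda$ strictly dominates
$\lambda'$, then $\varphi(\lambda)<\varphi(\lambda')$. Write $(i,j)$ for
$x^{d-i-j}y^iz^j$, and put $t=2s-2<d$. Let $B$ be the set of the $s(s-1)-1$
monomials with $0<i+2j<t$. The $p$-subsets of $\VV$ that minimize
$\varphi(\wt(M))$ are
\[
M_J=B\cup\{(t-2j,j):j\in J\},\qquad J\subseteq\{0,\ldots,s-1\},\quad|J|=k.
\]
They contain $D_d=\{x^{d-1}y\}$ and consist of multiples of $x$, so they are
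admissible for $e=d$. By Theorem~\ref{main-theorem}(iii), each $\lambda(M_J)$ is
a maximal weight, and its multiplicity is the number of $J'$ with
$\wt(M_{J'})=\wt(M_J)$. This equality holds exactly when $J$ and $J'$ have the
same sum.

For the last assertion take $s=\lceil d/2\rceil$ and $k=\lfloor s/2\rfloor$.
There are $k(s-k)+1\leq s^2$ possible sums, so one of them occurs at least
$\binom{s}{k}/s^2$ times.
\end{proof}

\begin{example}
Take $d=7$, $s=4$ and $k=2$. The subsets $\{0,3\}$ and $\{1,2\}$ give the strict
partitions $(7,4,2,1)$ and $(6,5,3)$. Both have $\lambda(M)=(58,29,11)$. So this
is a maximal weight of $K_{13,1}(\PP^2,0;7)$, and $\Schur_{(58,29,11)}$ occurs
there exactly twice.
\end{example}

\end{document}
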